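\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Td}{\mathbb{T}^{d}}
\newcommand{\Pro}{\mathscr{P}(\Td)}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\head}[1]{\medskip\noindent\underline{\textit{#1}}}

\begin{document}

\title[A short proof of the nonlocal-to-local limit]{Degenerate Cahn-Hilliard systems: A short proof of the nonlocal-to-local limit}
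\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo, Elbar and Skrzeczkowski showed that a nonlocal two-species model of cell-cell adhesion converges to a Cahn-Hilliard system with degenerate mobility as the interaction range vanishes. We give a short proof of their theorem. It rests on a single estimate, the dissipation of the entropy written in Fourier variables, and on Helly's selection theorem. The proof applies to every weak solution and does not require finite energy.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns the adhesion model of~\cite{FBC} for two cell densities on the flat torus $\Td=\Rd/\Z^d$, $d\ge1$,
\begin{align}
\p_t\rho&=\DIV\big(\rho\,\nabla(\kappa B_\eps[\rho]+\alpha B_\eps[\eta]-\gamma\rho-\beta\eta)\big),\label{eq:rho}\\
\p_t\eta&=\DIV\big(\eta\,\nabla(\alpha B_\eps[\rho]+B_\eps[\eta]-\beta\rho-\eta)\big).\label{eq:eta}
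\end{align}
The initial datum $u_0=(\rho_0,\eta_0)$ belongs to $\Pro^2$, where $\Pro$ denotes the probability measures on $\Td$ with the narrow topology. Functions on $\Td$ are viewed as periodic functions on $\Rd$, and
\[
B_\eps[f](x)=\frac1{\eps^2}\int_{\Rd}\omega(y)\big(f(x)-f(x-\eps y)\big)\diff y .
\]
The kernel $\omega\in L^1(\Rd)$ is nonnegative and even, and for some $D>0$
\begin{equation}\label{eq:omega}
\int_{\Rd}\omega(y)\diff y=1,\qquad \int_{\Rd}y_iy_j\,\omega(y)\diff y=2D\,\delta_{ij}.
\end{equation}
It is convenient to treat both species at once. With
\[
u_\eps=(u^1_\eps,u^2_\eps)=(\rho,\eta),\qquad
A=\begin{pmatrix}\kappa&\alpha\\ \alpha&1\end{pmatrix},\qquad
G=\begin{pmatrix}\gamma&\beta\\ \beta&1\end{pmatrix},
\]
the system \eqref{eq:rho}--\eqref{eq:eta} becomes
\begin{equation}\label{eq:NL}
\p_tu^j_\eps=\DIV(u^j_\eps\nabla\mu^j_\eps)\quad(j=1,2),\qquad \mu_\eps=A\,B_\eps[u_\eps]-Gu_\eps .
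\end{equation}
On smooth functions $B_\eps\to-D\Delta$ as $\eps\to0$, so the expected limit is the degenerate Cahn-Hilliard system
\begin{equation}\label{eq:L}
\p_tu^j=\DIV(u^j\nabla\mu^j)\quad(j=1,2),\qquad \mu=-D\,A\,\Delta u-Gu .
\end{equation}
The only functional we use is the entropy
\[
H[u]=\sum_{j=1}^2\int_{\Td}u^j\log u^j\diff x,
\]
which is nonnegative by Jensen's inequality, and equals $+\infty$ unless both components have densities. We prove the following result.

\begin{thm}[Nonlocal-to-local limit]\label{thm:main}
Assume that $\kappa>\alpha^2$, and let $G$ be any real $2\times2$ matrix. Let $u_0\in\Pro^2$ satisfy $H[u_0]<\infty$. For each $\eps$ in a sequence tending to $0$, let $u_\eps$ be any weak solution of \eqref{eq:NL} with datum $u_0$ in the sense of Definition~\ref{def:NL}. Then, along a subsequence,
\[
u_\eps\to u\quad\text{strongly in }L^2(0,T;H^1(\Td))\text{ for every }T>0,
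\]
and $u$ is a weak solution of \eqref{eq:L} with datum $u_0$ in the sense of Definition~\ref{def:L}.
\end{thm}

This contains the main result of Carrillo, Elbar and Skrzeczkowski \cite[Theorem~1.2]{CES}, in which the energy of $u_0$ is also assumed to be bounded uniformly in $\eps$. The existence of solutions to \eqref{eq:NL} is a separate statement \cite[Theorem~1.1]{CES}, which we neither use nor reprove.

\begin{rem}[Conventions]\label{rem:conventions}
In the arXiv version of \cite{CES}, the kernel is a radial mollifier supported in the unit ball with second moments $\frac2d\delta_{ij}$, and the limit is written with $D=1$. These normalisations do not match: the stated moments give $D=1/d$, while a probability density on the unit ball has $2dD<1$. We therefore keep $D$ as a parameter, as in \cite{ES1}, and do not restrict the support. The local system of \cite{CES} is the case $D=1$. Also, the weak formulations displayed in \cite[Definitions~3.1 and~4.1]{CES} correspond to reversing the signs of the diagonal entries of $G$. Since $G$ is arbitrary, Theorem~\ref{thm:main} covers both readings.
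\end{rem}

We now compare the proof with earlier ones and indicate where its ingredients come from.

\head{Earlier proofs.} For constant mobility, the limit was established in \cite{MRST,DRST,DST}, and with a rate in \cite{AH}. Elbar and Skrzeczkowski \cite{ES1,ES2} treated a single equation with degenerate mobility, and \cite{CES} extends the method of \cite{ES1} to \eqref{eq:NL}. In \cite{CES}, energy and entropy bounds are derived for the solutions produced by the JKO scheme, with the help of the flow interchange lemma. The compactness theorem of Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Ponce} then gives a Poincar\'e inequality, by contradiction, and a nonlocal Aubin-Lions lemma. Finally, the flux is identified term by term through an approximate product rule for a nonlocal gradient.

The argument closest to ours is due to Davoli, Marino, Pietschmann and Zamponi \cite{DMPZ}, who study a different system, with volume filling and hence bounded densities. They deduce from an upper bound on the Fourier symbol that the entropy dissipation controls $B_\eps[u_\eps]$ in $L^2$ \cite[Lemma~2.2]{DMPZ}, and they pass to the weak limit in this quantity. We use the same observation, which makes the nonlocal product rule unnecessary. Their analysis still relies on a Poincar\'e inequality drawn from Ponce's theorem, and their convergence theorem assumes a priori estimates on the solutions.

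\head{Strategy of the proof.} The remaining tools can be dispensed with by treating low and high frequencies separately. At high frequencies, a \emph{lower} bound on the symbol of $B_\eps$ absorbs the term with $G$ and makes the tail of the Fourier series small in $L^2(0,T;H^1)$. At low frequencies no estimate on the size of the solution is needed, because the Fourier coefficients of a probability measure are bounded by $1$. Each coefficient has bounded variation in time, so Helly's theorem makes it converge. Thus the energy, the theorem of \cite{BBM,Ponce} and the Aubin-Lions lemma play no role. Moreover, the entropy bound follows in a few lines from the weak formulation, so we need not know how $u_\eps$ was constructed.

\head{Origin of the tools.} Entropy estimates for degenerate fourth-order equations go back to \cite{BF,EG}. Bounds on the symbol like those in Lemma~\ref{lem:symbol} are standard in nonlocal diffusion \cite{AMRT}, and so is compactness in $L^2$ through Fourier tails \cite{Pego}. Lemma~\ref{lem:entropy} is a commutator argument in the manner of DiPerna and Lions \cite{DL}, with the commutator written as a product of increments as in \cite{CET}. D\k{e}biec and Schmidtchen \cite[Proposition~4.1]{DS} use a commutator argument for the same purpose in another cross-diffusion system. The mollifier with exponential tails, which spares us a truncation of the logarithm, is borrowed from \cite{CDDW}. Our contribution is to combine these devices into a direct proof.

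\section{Entropy estimate for the nonlocal system}

We write $Q_T=(0,T)\times\Td$. Frequencies $k$ range over $2\pi\Z^d$, and $\widehat f(k)=\int_{\Td}e^{-\mathrm{i}k\cdot x}f(x)\diff x$, so that $\|f\|_{H^1}^2=\sum_k(1+|k|^2)|\widehat f(k)|^2$. Since $\omega$ is even, $B_\eps$ is the Fourier multiplier with symbol
\[
b_\eps(k)=\frac{m(\eps k)}{\eps^2},\qquad m(\xi)=\int_{\Rd}\omega(y)\big(1-\cos(\xi\cdot y)\big)\diff y\in[0,2].
\]
In particular, $B_\eps$ is bounded on $H^1(\Td)$ for each fixed $\eps$.

\begin{Def}[Nonlocal weak solutions]\label{def:NL}
A curve $u_\eps:[0,\infty)\to\Pro^2$ is a weak solution of \eqref{eq:NL} with datum $u_0$ if it is continuous, belongs to $L^2(0,T;H^1(\Td))$ for all $T>0$, and satisfies
\begin{equation}\label{eq:weakNL}
-\int_0^\infty\!\!\int_{\Td}u^j_\eps\,\p_t\varphi\diff x\diff t-\int_{\Td}u^j_0\,\varphi(0)\diff x
=-\int_0^\infty\!\!\int_{\Td}u^j_\eps\,\nabla\mu^j_\eps\cdot\nabla\varphi\diff x\diff t
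\end{equation}
for $j=1,2$ and all $\varphi\in C_c^\infty([0,\infty)\times\Td)$.
\end{Def}

This is \cite[Definition~3.1]{CES} without the requirement $u_\eps\in L^\infty(0,T;L^2(\Td))$. Taking $\varphi=\psi(t)\zeta(x)$, using the continuity in time and integrating by parts, we find for all $t\ge0$ and $\zeta\in C^\infty(\Td)$
\begin{equation}\label{eq:integrated}
\begin{split}
\int_{\Td}\big(u^j_\eps(t)-u^j_0\big)\,\zeta\diff x
&=-\int_0^t\!\int_{\Td}u^j_\eps\,\nabla\mu^j_\eps\cdot\nabla\zeta\diff x\diff s\\
&=\int_0^t\!\int_{\Td}\mu^j_\eps\,\DIV(u^j_\eps\nabla\zeta)\diff x\diff s .
\end{split}
\end{equation}
All the uniform information we need is contained in the next estimate.

\begin{proposition}\label{prop:estimate}
Assume that $\kappa>\alpha^2$. There are $\eps_0,C>0$, depending only on $d$, $A$, $G$ and $\omega$, such that every weak solution of \eqref{eq:NL} with $\eps\le\eps_0$ satisfies, for all $T>0$,
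\begin{equation}\label{eq:main}
\int_0^T\sum_k(1+|k|^2)\big(1+b_\eps(k)\big)|\widehat{u}_\eps(t,k)|^2\diff t\le C_T:=C\,(H[u_0]+T).
\end{equation}
\end{proposition}

The proof uses two lemmas. The first describes the symbol, and the second justifies testing a continuity equation with the logarithm of its solution.

\begin{lem}[Bounds on the symbol]\label{lem:symbol}
There is $c>0$ such that, for all $\eps>0$ and all $k$,
\begin{equation}\label{eq:symbol}
c\,\min(|k|^2,\eps^{-2})\le b_\eps(k)\le D|k|^2 .
\end{equation}
Moreover, $b_\eps(k)\to D|k|^2$ as $\eps\to0$ for each $k$.
\end{lem}

\begin{proof}
From $0\le \frac{s^2}2-(1-\cos s)\le\min(s^2,s^4)$ and \eqref{eq:omega} we get, for $\xi\ne0$,
\[
0\le D-\frac{m(\xi)}{|\xi|^2}\le\int_{\Rd}\omega(y)\min(|y|^2,|\xi|^2|y|^4)\diff y,
\]
and the last integral tends to $0$ as $\xi\to0$ by dominated convergence. This gives the upper bound and the limit. The function $m(\xi)/\min(|\xi|^2,1)$ is continuous and positive on $\Rd\setminus\{0\}$. It tends to $D$ at the origin and, by the Riemann-Lebesgue lemma, to $1$ at infinity. Its infimum $c$ is therefore positive.
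\end{proof}

\begin{lem}[Entropy inequality]\label{lem:entropy}
Let $\rho:[0,T]\to\Pro$ belong to $L^2(0,T;H^1(\Td))$, and let $v\in L^2(Q_T;\Rd)$. Suppose that $\rho_0=\rho(0)$ has finite entropy and that
\[
\int_{\Td}(\rho(t)-\rho_0)\,\zeta\diff x=-\int_0^t\!\int_{\Td}\rho\,v\cdot\nabla\zeta\diff x\diff s
\]
for all $t\in[0,T]$ and $\zeta\in C^\infty(\Td)$. Then
\[
\int_{Q_T}\nabla\rho\cdot v\diff x\diff t\le\int_{\Td}\rho_0\log\rho_0\diff x .
\]
\end{lem}

\begin{proof}
Let $\theta$ be the probability density on $\Rd$ proportional to $e^{-\sqrt{1+|y|^2}}$, so that $|\nabla\theta|\le\theta$. For $\sigma>0$ put $f^\sigma(x)=\int_{\Rd}\theta(y)f(x-\sigma y)\diff y$. This is the convolution on $\Td$ with the smooth positive kernel $\theta_\sigma=\sigma^{-d}\sum_{n\in\Z^d}\theta((\cdot+n)/\sigma)$, which satisfies $|\nabla\theta_\sigma|\le\theta_\sigma/\sigma$. As $\rho(t)$ is a probability measure,
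\[
0<\min\theta_\sigma\le\rho^\sigma\le\max\theta_\sigma,\qquad |\nabla\log\rho^\sigma|\le\frac1\sigma .
\]
The choice $\zeta=\theta_\sigma(x-\cdot)$ gives $\p_t\rho^\sigma=\DIV(\rho v)^\sigma\in L^1(0,T;C(\Td))$, so we may multiply this equation by $1+\log\rho^\sigma$ and integrate by parts. With $r_\sigma=(\rho v)^\sigma-\rho^\sigma v^\sigma$, the result is
\[
\int_{Q_T}\nabla\rho^\sigma\cdot v^\sigma
=\int_{\Td}\rho_0^\sigma\log\rho_0^\sigma-\int_{\Td}\rho^\sigma(T)\log\rho^\sigma(T)-\int_{Q_T}\nabla\log\rho^\sigma\cdot r_\sigma .
\]
Applying Jensen's inequality to each of the two entropies, we obtain
\begin{equation}\label{eq:mollified}
\int_{Q_T}\nabla\rho^\sigma\cdot v^\sigma\le\int_{\Td}\rho_0\log\rho_0+\frac1\sigma\|r_\sigma\|_{L^1(Q_T)} .
\end{equation}
Now, omitting the time variable,
\[
r_\sigma(x)=\frac12\iint\theta(y)\theta(z)\big(\rho(x-\sigma y)-\rho(x-\sigma z)\big)\big(v(x-\sigma y)-v(x-\sigma z)\big)\diff y\diff z .
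\]
The increment of $\rho$ has $L^2(Q_T)$ norm at most $\sigma|y-z|\,\|\nabla\rho\|_{L^2(Q_T)}$. By the Cauchy-Schwarz inequality, $\sigma^{-1}\|r_\sigma\|_{L^1(Q_T)}$ is thus bounded by
\[
\|\nabla\rho\|_{L^2(Q_T)}\iint\theta(y)\theta(z)\,|y-z|\,\|v(\cdot-\sigma y)-v(\cdot-\sigma z)\|_{L^2(Q_T)}\diff y\diff z .
\]
This tends to $0$ with $\sigma$, by continuity of translations in $L^2$ and dominated convergence. Since $\nabla\rho^\sigma\to\nabla\rho$ and $v^\sigma\to v$ in $L^2(Q_T)$, the claim follows from \eqref{eq:mollified}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
We may assume $H[u_0]<\infty$. Let $\lambda$ be the smallest eigenvalue of $A$, which is positive because $\kappa>\alpha^2$, and let $g$ be the operator norm of $G$. By \eqref{eq:integrated}, Lemma~\ref{lem:entropy} applies to $\rho=u^j_\eps$ and $v=\nabla\mu^j_\eps$. We sum over $j$ and use Parseval's identity with $\widehat\mu_\eps=(b_\eps A-G)\widehat u_\eps$ to get
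\begin{equation}\label{eq:dissipation}
\int_0^T\sum_k|k|^2\big(\lambda b_\eps(k)-g\big)|\widehat u_\eps(t,k)|^2\diff t
\le\sum_{j=1}^2\int_{Q_T}\nabla u^j_\eps\cdot\nabla\mu^j_\eps\le H[u_0].
\end{equation}
Fix $R\ge1$ with $\lambda cR^2\ge2g+\lambda$, and set $\eps_0=1/R$. If $\eps\le\eps_0$ and $|k|>R$, then $b_\eps(k)\ge cR^2$ by \eqref{eq:symbol}, and so
\[
|k|^2\big(\lambda b_\eps(k)-g\big)\ge\frac\lambda2|k|^2\big(1+b_\eps(k)\big)\ge\frac\lambda4(1+|k|^2)\big(1+b_\eps(k)\big).
\]
For the finitely many $k$ with $|k|\le R$ we have $0\le b_\eps(k)\le DR^2$ and $|\widehat u^j_\eps(t,k)|\le1$. These frequencies contribute at most a constant times $T$, in absolute value, to the left-hand sides of \eqref{eq:main} and \eqref{eq:dissipation}. Hence \eqref{eq:dissipation} implies \eqref{eq:main}.
\end{proof}

\section{The limit $\eps\to0$}

In the local system the chemical potential is only square integrable, so its gradient is moved onto the other factors.

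\begin{Def}[Local weak solutions]\label{def:L}
A curve $u:[0,\infty)\to\Pro^2$ is a weak solution of \eqref{eq:L} with datum $u_0$ if it belongs to $L^2(0,T;H^2(\Td))$ for all $T>0$ and, with $\mu=-DA\Delta u-Gu$,
\begin{equation}\label{eq:weakL}
-\int_0^\infty\!\!\int_{\Td}u^j\,\p_t\varphi\diff x\diff t-\int_{\Td}u^j_0\,\varphi(0)\diff x
=\int_0^\infty\!\!\int_{\Td}\mu^j\,\DIV(u^j\nabla\varphi)\diff x\diff t
\end{equation}
for $j=1,2$ and all $\varphi\in C_c^\infty([0,\infty)\times\Td)$.
\end{Def}

With the conventions of Remark~\ref{rem:conventions}, this is \cite[Definition~4.1]{CES}. There the terms with $G$ are integrated by parts once, and the cross terms are written with the Hessian. The two forms agree because
\[
\int_{\Td}\Delta\eta\,\DIV(\rho\nabla\varphi)\diff x=\int_{\Td}\nabla^2\eta:(\nabla\rho\otimes\nabla\varphi+\rho\,\nabla^2\varphi)\diff x
\]
for $\eta\in H^2(\Td)$ and $\rho\in H^1(\Td)$, as one sees by integrating by parts for smooth $\eta$ and using density.

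\subsection{Compactness} We use Helly's selection theorem in its classical form: a sequence of functions on a compact interval which is bounded both uniformly and in total variation has a subsequence converging at every point.

\begin{lem}\label{lem:compactness}
In the setting of Theorem~\ref{thm:main}, there are a subsequence and a curve $u:[0,\infty)\to\Pro^2$ such that, for every $T>0$, $u\in L^2(0,T;H^2(\Td))$ and
\[
u_\eps\to u\ \text{ in }L^2(0,T;H^1(\Td)),\qquad \mu_\eps\weak-DA\Delta u-Gu\ \text{ in }L^2(Q_T).
\]
\end{lem}

\begin{proof}
We may assume $\eps\le\eps_0$. By \eqref{eq:main}, $u_\eps$ is bounded in $L^2(0,T;H^1(\Td))$. Since $b_\eps(k)^2\le D|k|^2b_\eps(k)$, the same estimate bounds $B_\eps[u_\eps]$, and hence $\mu_\eps$, in $L^2(Q_T)$.

\head{Step 1: Each frequency converges.} Taking $\zeta=e^{-\mathrm{i}k\cdot x}$ in \eqref{eq:integrated} shows that $\widehat u^j_\eps(\cdot,k)$ is absolutely continuous, with
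\[
\int_0^T|\p_t\widehat u^j_\eps(t,k)|\diff t\le(|k|+|k|^2)\,\|\mu_\eps\|_{L^2(Q_T)}\|u_\eps\|_{L^2(0,T;H^1)} .
\]
The right-hand side is bounded uniformly in $\eps$, and $|\widehat u^j_\eps|\le1$. By Helly's theorem and a diagonal argument over $k$ and integer $T$, there is a subsequence along which $\widehat u_\eps(t,k)$ converges for all $t\ge0$ and all $k$. As $\Pro$ is compact, the limits are the Fourier coefficients of some $u(t)\in\Pro^2$. Dominated convergence gives
\begin{equation}\label{eq:modes}
\widehat u_\eps(\cdot,k)\to\widehat u(\cdot,k)\quad\text{in }L^2(0,T)\text{ for every }k\text{ and }T.
\end{equation}
Since $b_\eps(k)\to D|k|^2$, Fatou's lemma in \eqref{eq:main} yields $u\in L^2(0,T;H^2(\Td))$. Moreover, the coefficients $b_\eps(k)\widehat u_\eps(\cdot,k)$ of $B_\eps[u_\eps]$ converge in $L^2(0,T)$ to those of $-D\Delta u$. This identifies the weak limit of the bounded sequence $\mu_\eps$ as $-DA\Delta u-Gu$.

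\head{Step 2: The tails are small.} Let $N\ge1$ and $\eps\le1/N$. For $|k|>N$ we have $b_\eps(k)\ge cN^2$, so \eqref{eq:main} gives
\[
\int_0^T\sum_{|k|>N}(1+|k|^2)|\widehat u_\eps(t,k)|^2\diff t\le\frac{C_T}{cN^2}.
\]
By Fatou's lemma, $u$ obeys the same bound. Using \eqref{eq:modes} for $|k|\le N$, we obtain
\[
\limsup_{\eps\to0}\|u_\eps-u\|^2_{L^2(0,T;H^1)}\le\frac{4C_T}{cN^2},
\]
and we let $N\to\infty$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the subsequence and the curve $u$ from Lemma~\ref{lem:compactness}, and let $\varphi$ be a test function vanishing for $t\ge T$. The left-hand side of \eqref{eq:weakNL} converges to that of \eqref{eq:weakL}. After an integration by parts, the right-hand side of \eqref{eq:weakNL} equals
\[
\int_{Q_T}\mu^j_\eps\,\big(\nabla u^j_\eps\cdot\nabla\varphi+u^j_\eps\,\Delta\varphi\big)\diff x\diff t .
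\]
In $L^2(Q_T)$, the first factor converges weakly to $\mu^j$ and the second converges strongly to $\DIV(u^j\nabla\varphi)$. This proves \eqref{eq:weakL}.
\end{proof}

\end{document}
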